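\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand\bH{\mathbb H}
\newcommand\OO{\mathcal O}
\newcommand\ft{\mathfrak t}
\newcommand\fg{\mathfrak g}
\newcommand\sgn{\mathsf{sgn}}
\newcommand\triv{\mathsf{triv}}
\newcommand\refl{\mathsf{refl}}
\newcommand\IM{\mathsf{IM}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ind{\operatorname{Ind}}

\begin{document}

\title[Spectral gaps of unitary unramified representations]{The spectral gaps of unitary unramified representations of exceptional $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every split exceptional $p$-adic group, we determine the set of lengths of the real parameters at which the unramified principal series has a unitary subquotient. In type $E_8$ this set has ten gaps, the top two of which were found by Ciubotaru. In types $B_n$, $C_n$, $D_n$ we find about $(3n^2)^{1/3}$ gaps, and we determine the order of magnitude of the range in which gaps can occur. The main tools are the Dirac inequality and resolutions coming from rational Cherednik algebras.
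\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $G$ be a split simple group over a nonarchimedean local field, with Weyl group $W$ and dual Lie algebra $\fg^\vee\supset\ft^\vee$. Each $\nu\in\ft^\vee_{\mathbb R}$ defines an unramified principal series $X(\nu)$. Let $\bH$ be the graded affine Hecke algebra, generated by $W$ and $S(\ft)$ with the relations $s_\alpha\omega-s_\alpha(\omega)s_\alpha=\langle\omega,\alpha\rangle$ for simple roots $\alpha$. By Barbasch and Moy \cite{BM1}, the unitary subquotients of $X(\nu)$ correspond to the simple unitary $\bH$-modules with central character $\nu$. Aubert--Zelevinsky duality corresponds to the Iwahori--Matsumoto involution $\IM$, which preserves unitarity and $|\nu|$. All central characters below are real.

For a nilpotent orbit $\OO\subset\fg^\vee$, let $h_\OO$ be the middle element of a Lie triple. Let $\iota(\nu)$ be the multiple of $|\nu|^2$ for which $\iota(h_\OO/2)=1$ when $\OO$ is the minimal nonzero orbit. Then $\iota(\OO):=\iota(h_\OO/2)$ is an integer, the Dynkin index of $\OO$. It increases strictly along the closure order. Put
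\[
\Sigma(G)=\{\iota(\nu)\mid X(\nu)\text{ has a unitary subquotient}\}.
\]
Tempered representations show that $\Sigma(G)$ contains all Dynkin indices. A \emph{spectral gap} is a bounded component of $\mathbb R\setminus\Sigma(G)$.

The main theorem of Ciubotaru's paper \cite{Ci} gives the gap between the regular and subregular orbits. In rank at least $4$, orthogonal groups excepted, it also gives the gap between the subregular and sub-subregular orbits. It lists the unitary representations at the ends of these gaps. In type $E_8$ it thus covers the range $\iota(\nu)\ge520$.

\subsection{}
For exceptional groups we treat the whole range.

\begin{theorem}\label{t:main}
\begin{enumerate}
\item For $G$ exceptional, $\Sigma(G)$ is as follows.
\[
\begin{array}{ll}
G_2:&[0,4]\cup\{28\},\\
F_4:&[0,12]\cup[28,36]\cup\{60,156\},\\
E_6:&[0,12]\cup[20,21]\cup[28,30]\cup[35,36]\cup\{60,84,156\},\\
E_7:&[0,39]\cup[56,63]\cup\{84\}\cup[110,111]\cup[156,159]\cup\{231,399\},\\
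E_8:&[0,40]\cup[56,88]\cup[110,120]\cup[156,160]\cup[182,184]\\
&\qquad\cup\,[231,232]\cup\{280\}\cup[399,400]\cup\{520,760,1240\}.
\end{array}
\]
\item Suppose that $\iota(\nu)>30$ in $E_6$, $\iota(\nu)>63$ in $E_7$, or $\iota(\nu)>160$ in $E_8$. Up to duality, the unitary subquotients of $X(\nu)$ are exactly those in the following list:
\begin{enumerate}
\item the tempered ones;
\item the Langlands quotients attached to the orbits $A_5$ in $E_6$; $D_6$, $E_6$ in $E_7$; $D_7$, $E_7(a_1)$, $E_7$ in $E_8$, for which $\iota(\nu)$ is at most $36$; $111$, $159$; $184$, $232$, $400$, respectively;
\item the one-$W$-type modules $\phi_{24,6}$ in $E_6$ and $\phi_{525,12}$ in $E_8$.
\end{enumerate}
\end{enumerate}
\end{theorem}

In $G_2$, $F_4$ and $E_8$, part (1) says that the gaps are the intervals leading from the index of a distinguished orbit to the next Dynkin index.

The second theorem includes the orthogonal groups. Let $\fg^\vee$ be $\mathfrak{sp}(N)$ or $\mathfrak{so}(N)$, of rank $n$. Let $N/2+2\le\ell\le N$, where $\ell$ is even in the first case and odd in the second. Put $\OO_\ell=(\ell,1^{N-\ell})$. Let $\OO^*_\ell$ be $(\ell-2,j)$ for $N$ even and $(\ell-2,j,1)$ for $N$ odd, with $j$ determined by $N$.

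\begin{theorem}\label{t:classical}
\begin{enumerate}
\item If $j^3-j<6(\ell-1)^2$, then $(\iota(\OO_\ell^*),\iota(\OO_\ell))$ is a spectral gap.
\item There is an absolute constant $C$ such that $\Sigma(G)\supset[0,(1-Cn^{-1/3})\iota(\rho)]$.
\end{enumerate}
\end{theorem}

Part (1) gives asymptotically $(3n^2)^{1/3}$ gaps. The lowest of them shows that the exponent $-1/3$ in (2) is optimal. We do not determine all gaps in types $B$, $C$, $D$.

\smallskip

In types $A$, $G_2$ and $F_4$, the set $\Sigma(G)$ can be extracted from the known unitary duals \cite{Ta,Mu,CiF}. In type $E$ the spherical unitary dual is known \cite{BC}, but we know of no result on gaps for arbitrary subquotients beyond \cite{Ci}. For symplectic and odd orthogonal groups, recent classifications cover good parity \cite{AM} and corank $4$ \cite{LLW}, whereas a gap concerns every real $\nu$ in a shell.

We start from the method of \cite{Ci}: remove $W$-types by the Dirac inequality, then use lowest $W$-types and chains of $W$-types. This does not suffice for the lowest gaps of $E_6$ and $E_8$, where the surviving $W$-types still connect $\triv$ to $\sgn$. There we use exact sequences obtained from Rouquier's blocks of defect one \cite{Ro}, and an argument with contents that recalls Young's seminormal form. Besides published tables, the proof uses the character identities in section \ref{s:data}.

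\section{The Dirac inequality and Green polynomials}

We normalise Springer's correspondence as in \cite{Ca}, so that the regular orbit gives $\triv$. This differs from \cite{Ci} by $\sgn$. For a $W$-type $\sigma$, let $\OO_\sigma$ be its orbit, and put $\iota(\sigma)=\iota(\OO_\sigma)$ and $\sigma^-=\sigma\otimes\sgn$. We write $\sigma\sim\tau$, and call $\tau$ a \emph{neighbour} of $\sigma$, if $\tau$ occurs in $\sigma\otimes\refl$.

Let $V$ be a simple module whose Langlands parameter has orbit $\OO$. By \cite{KL,L2}, its central character is an orthogonal sum $h_\OO/2+\nu_z$, and $V$ is tempered exactly when $\nu_z=0$. Moreover $V$ contains some $\sigma^-$ with $\OO_\sigma=\OO$. Applying this to $V$ and $\IM(V)$ gives the following.

\begin{lemma}\label{l:low}
A simple module with central character $\nu$ contains $W$-types $\sigma$ and $\tau^-$ with $\iota(\sigma),\iota(\tau)\le\iota(\nu)$.
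\end{lemma}

Call an orbit \emph{solvable} if its elements have solvable centralisers in $\fg^\vee$. Let $\widetilde W$ be the pin cover of $W$, and $\mathcal S$ the sum of the spin modules. The character of $\mathcal S$ is nonzero exactly over the $(-1)$-elliptic elements, those with $\det(1+w)\ne0$.

Let $X_q(\sigma)=\sum_\tau P_{\sigma\tau}(q)\tau$ be the graded Springer module with $\sigma$ in degree $0$, and let $Q=P^{-1}$. For $\tau\ne\sigma$, the polynomials $P_{\sigma\tau}$ and $Q_{\sigma\tau}$ vanish unless $\OO_\sigma<\OO_\tau$. They have no constant term, and their degree is at most $\frac12(\dim\OO_\tau-\dim\OO_\sigma)$. We use the following results of Ciubotaru and He \cite{CH}.

Put $\Lambda_q=\sum_i(-q)^i\bigwedge^i\ft$. The pairing $\langle X_q(\sigma),X_q(\tau)\otimes\Lambda_q\rangle$ is zero if $\OO_\sigma\ne\OO_\tau$, and is $\delta_{\sigma\tau}$ if $\OO_\tau$ is distinguished. Consequently
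\begin{align}
P_{\sigma\tau}(q)\equiv-Q_{\sigma\tau}(q)&\equiv\langle\sigma\otimes\refl,\tau\rangle\,q\pmod{q^2}&&\text{if }\dim\OO_\sigma<\dim\OO_\tau,\label{e:lin}\\
Q_{\sigma\tau}(q)&=\langle\sigma,X_q(\tau)\otimes\Lambda_q\rangle&&\text{if $\OO_\tau$ is distinguished.}\label{e:dist}
\end{align}
Orthogonality determines $P$. It follows that, when $-1\in W$, the polynomials $P_{\sigma\tau}$ and $Q_{\sigma\tau}$ are even or odd according as $-1$ acts on $\sigma$ and $\tau$ by equal or opposite signs.

Next, $\widetilde\tau=X_{-1}(\tau)\otimes\mathcal S$ is zero unless $\OO_\tau$ is solvable. In that case it is a nonzero $\widetilde W$-representation, on which the Casimir element $\Omega_{\widetilde W}$ of \cite{BCT} acts by $\iota(\tau)$ in our units. We have
\begin{equation}\label{e:spin}
\sigma\otimes\mathcal S=\sum_\tau Q_{\sigma\tau}(-1)\,\widetilde\tau .
\end{equation}
Let $d(\sigma)=d(\sigma^-)$ be the least eigenvalue of $\Omega_{\widetilde W}$ on $\sigma\otimes\mathcal S$.

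The elements $\widetilde\omega=\omega-\frac12\sum_{\alpha>0}\langle\omega,\alpha\rangle s_\alpha$ span a copy $\widetilde\ft$ of $\refl$ in $\bH$. Together with $W$ they generate $\bH$. Their commutators lie in $\mathbb C[W]$, and they are skew-adjoint for real $\omega$.

\begin{theorem}[\cite{BCT,CM}]\label{t:dirac}
If a simple unitary module $V$ with central character $\nu$ contains $\sigma$, then $\iota(\nu)\le d(\sigma)$. If $\widetilde\ft V=0$, then $V|_W=\sigma$ and $\iota(\nu)=d(\sigma)$.
\end{theorem}

The modules with $\widetilde\ft V=0$ are the \emph{one-$W$-type modules} of Barbasch and Moy. They are listed with their central characters in \cite{CM}.

\begin{lemma}\label{l:cert}
We have $d(\sigma)\le r$ in each of the following situations.
\begin{enumerate}
\item $\OO_\sigma$ is solvable and $\iota(\sigma)\le r$.
\item $\sigma\sim\tau$, where $\OO_\tau$ is solvable, $\iota(\tau)\le r$ and $\dim\OO_\tau-\dim\OO_\sigma=2$. The difference may also be $4$ if $\OO_\tau$ is distinguished and $-1\in W$.
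\item $\sigma$ is a constituent of a class function $f$ supported on $(-1)$-elliptic elements, all of whose constituents $\tau$ have $\iota(\tau)\le r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is clear from \eqref{e:spin}. For (2), let $\tau'$ be attached to $\OO_\tau$. The degree bound, parity and \eqref{e:lin} give $Q_{\sigma\tau'}(-1)=\langle\sigma\otimes\refl,\tau'\rangle\ge0$. So the terms of \eqref{e:spin} belonging to $\OO_\tau$ do not cancel.

For (3), suppose that $d(\sigma)>r$. On $(-1)$-elliptic elements, $\sigma$ then agrees with $\sum_{\iota(\tau)>r}Q_{\sigma\tau}(-1)X_{-1}(\tau)$. This sum is orthogonal to $f$, so $\langle f,\sigma\rangle=0$.
\end{proof}

If $\OO_\sigma<\OO_\tau$ and both local systems are trivial, then $P_{\sigma\tau}\ne0$. In codimension $2$, the condition $\sigma\sim\tau$ is then automatic.

\section{Recollections about exceptional Weyl groups}\label{s:data}

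The \emph{content} $c(\sigma)=-c(\sigma^-)$ is the scalar by which $\sum_{\alpha>0}s_\alpha$ acts on $\sigma$. On $\ft$, the operators $1-s_\alpha$ are positive semidefinite and their sum is the Coxeter number $\mathsf h$. So $\sum(1-s_\alpha)\otimes s_\alpha$ has norm at most $\mathsf h$ on $\ft\otimes\sigma$, and
\begin{equation}\label{e:cox}
\sigma\sim\tau\ \Longrightarrow\ |c(\sigma)-c(\tau)|\le\mathsf h .
\end{equation}

We write $a_b$ for Carter's $\phi_{a,b}$. We omit $b$ when there is only one type of degree $a$ with $c\ge0$. The Springer correspondence is taken from \cite[\S13.3]{Ca}. The solvable orbits have the following indices.
\[
\begin{array}{ll}
G_2:\ 4,28;\quad F_4:\ 12,36,60,156;&E_6:\ 12,21,30,36,60,84,156;\\
E_7:\ 21,39,63,84,111,159,231,399;\\
\multicolumn{2}{l}{E_8:\ 40,64,70,85,88,112,120,160,184,232,280,400,520,760,1240.}
\end{array}
\]
No Dynkin index lies in any of the gaps asserted in Theorem \ref{t:main}.

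\smallskip
$\mathbf{F_4}$. The types of content zero form the family $\mathcal F$ with group $S_4$, and have $\iota\le12$. Those with $c>0$ have $\iota\ge28$ and $c\ge6$. The value $c=6$ occurs only for the two types $8_3$.

\smallskip
$\mathbf{E_6}$. We have $\iota>12$ exactly when $c>0$. The contents of $30,15_4,64,60_5,24,81$ are $12,12,9,6,6,4$. All other positive contents are at least $12$.

\smallskip
$\mathbf{E_7}$. We have $\iota>39$ exactly when $c\ge13$. All other types have $c\le9$.

\smallskip
$\mathbf{E_8}$. The types of content zero are $2100_{20}$ and the $17$ members of the family $\mathcal F$ with group $S_5$. We have $\iota>40$ exactly for $2100_{20}$ and the types with $c>0$. The latter are, with their contents in bold:
\begin{center}\small
\textbf{120}: $1$; \textbf{90}: $8$; \textbf{72}: $35$; \textbf{60}: $112,84,28$; \textbf{48}: $210,160,50$; \textbf{42}: $560$; \textbf{40}: $567$;\\
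\textbf{36}: $700_6,400,300$; \textbf{30}: $1400_7,1344_8,448_9,1008,56$; \textbf{24}: $1400_8,1050,1575,175,350,525$;\\
\textbf{22}: $3240$; \textbf{20}: $2268,972,1296$; \textbf{18}: $2240,1400_{11},840_{13}$; \textbf{15}: $4096_{11},4096_{12}$;\\
\textbf{12}: $4200_{12},3360,840_{14},2800,700_{16},2100_{16}$; \textbf{10}: $4536_{13}$;\\
\textbf{8}: $2835,6075$; \textbf{6}: $4200_{15},5600_{15},3200,2400$.
\end{center}

Table \ref{tab:refl} lists tensor products with $\refl$; the symbol $\sigma^\pm$ stands for the pair $\sigma,\sigma^-$. In $E_8$ the rows are, up to $\sgn$, all the types on which $-1$ acts nontrivially, so they determine the relation $\sim$. We also need
\begin{equation}\label{e:extra}
\langle 2240\otimes{\textstyle\bigwedge^2}\ft,\,2100_{16}\rangle=1\ \text{ in }E_8,\qquad \phi_{189,7}(g)=9\ \text{ in }E_7,
\end{equation}
where $g$ is in the class $A_2$. These are finite statements about the character tables of $W$, available for instance in CHEVIE (see \cite{GP}). They were worked out by hand, not by machine. Each row can be tested against the identities $\sum\dim\tau=n\dim\sigma$ and $\sum c(\tau)\dim\tau=(n-2)c(\sigma)\dim\sigma$, where $n$ is the rank.

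\begin{table}[ht]\small\centering
$\begin{array}{|c|l|l|}
\hline
&\sigma&\text{constituents of }\sigma\otimes\refl\\ \hline
E_6&24&64,80\\
&60_5&15_4,64,60_5,81,80,60_8\\
&81&30,64,60_5,81^\pm,80,90\\ \hline
E_7&35_{13}&21_6,189_{10},35_{13}^-\\
&70&280_8,210_{10}\\
&105_{12}&315,420^-\\
&512_{11}&512_{12}\text{ (twice)},280_8,405,420,210_{10},315^-,216^-,378^-,336^-\\ \hline
E_8&8&1,35,28\\
&112&35,84,210,567\\
&160&35,28,567,300,350\\
&560&84,210,567,700_6,1344_8,1575\\
&400&50,700_6,1400_8,1050\\
&1400_7&567,700_6,300,1344_8,1400_8,525,2268,4096_{12}\\
&1008&210,567,1344_8,1575,2268,2100_{16}\\
&448_9&1344_8,2240\\
&56&28,350,70\\
&3240&700_6,1344_8,1400_8,1050,1575,972,2268,2240,4096_{12},4200_{12},6075\\
&1296&567,1575,350,4096_{12},2100_{16},1680\\
&1400_{11}&1050,175,2240,4200_{12},700_{16},2835\\
&840_{13}&300,350,4096_{12},840_{14},1134\\
&4096_{11}&1344_8,1575,2268,2240,4096_{12},4200_{12},2100_{16},6075,3200,5670\\
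&3360&1400_8,1050,4096_{12},4200_{12},6075,2835,4536_{18},2688\\
&2800&1400_8,525,2268,4096_{12},6075,2100_{20},4536_{18},1400_{20}\\
&4536_{13}&972,2240,4096_{12},4200_{12},840_{14},6075,2835,3200,4480,4200_{18},3150\\
&4200_{15}&2240,4200_{12},700_{16},6075,2835,3200^-,4480,5670,4200_{18}\\
&5600_{15}&2268,4096_{12},4200_{12},2100_{16},6075^\pm,3200,2100_{20},4480,5670,4536_{18}\\
&2400&1575,2100_{16}^\pm,6075,5670,1680\\
&7168&4200_{12}^\pm,6075^\pm,2835^\pm,3200^\pm,4480,5670,4536_{18},4200_{18},3150,2688\\
&5600_{19}&4096_{12}^\pm,6075^\pm,5670,4536_{18},4200_{18},3150,2688,1680,1400_{20},1134\\
&2016&2835^\pm,4200_{18},3150,2688,420\\
&1344_{19}&840_{14}^\pm,4200_{18},3150,1134,420,168\\
&448_{25}&350^\pm,1680,1134,70\\ \hline
\end{array}$
\smallskip
\caption{Tensor products with the reflection representation}\label{tab:refl}
\end{table}

Call an edge $\sigma\sim\tau$ \emph{crossing} if $c(\sigma)<0<c(\tau)$. By \eqref{e:cox} and the table, the only crossing edge in $E_6$ is $81^-\sim81$. In $E_8$ the crossing edges are
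\begin{equation}\label{e:cross}
3200^-\sim4200_{15},\qquad 5600_{15}^-\sim6075,\qquad 2400^-\sim2100_{16},
\end{equation}
and their twists by $\sgn$.

\section{Non-unitarity}

\subsection{}
Say that $\sigma$ is \emph{excluded above $r$} if it occurs in no simple unitary module $V$ with $\iota(\nu)>r$ and $\widetilde\ft V\ne0$. Then $\sigma^-$ is excluded too. This holds if $d(\sigma)\le r$. It also holds if all neighbours of $\sigma$ are excluded above $r$, because $\widetilde\ft$ would then kill the $\sigma$-isotypic subspace, which would be a submodule.

The gap in $G_2$ is in \cite{Ci}, so let $G$ be of type $F_4$ or $E$.

\begin{proposition}\label{p:excl}
Let $r$ be the right endpoint of a component of the set in Theorem \ref{t:main}(1). Every $\sigma$ with $c(\sigma)\ge0$ and $\iota(\sigma)\le r$ is excluded above $r$.
\end{proposition}

\begin{proof}
Solvable orbits are covered by Lemma \ref{l:cert}(1). Part (2) of that lemma applies to the following pairs $(\sigma,\tau)$, all with trivial local systems and in codimension $2$.
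\[
\begin{array}{ll}
F_4:&(8_3',9_2),\ (8_3'',9_2);\\
E_6:&(60_8,80),\ (81,60_5),\ (15_4,30);\\
E_7:&(105_6,189_5),\ (168,189_5),\ (210_6,189_5),\ (35_4,56),\ (21_3,27);\\
E_8:&(2835,4536_{13}),\ (6075,4536_{13}),\ (1400_{11},2240),\ (2268,3240),\\
&(1344_8,1400_7),\ (400,700_6),\ (567,560),\ (84,112).
\end{array}
\]
In each pair, $\iota(\sigma)$ and $\iota(\tau)$ lie in the same component.

In $F_4$ and $E_8$, take the cuspidal unipotent character $\chi$ of the finite Chevalley group labelled $(1,\sgn)$ in the family $\mathcal F$ \cite{L1}. Let $R_w$ be the Deligne--Lusztig characters. By cuspidality, $f(w)=\langle\chi,R_{-w}\rangle$ is supported on $(-1)$-elliptic elements. The coefficient of $\sigma$ in $f$ is zero outside $\mathcal F$. For $\sigma\in\mathcal F$ labelled $(x,\psi)$, it is the Fourier coefficient $\pm\psi(1)/|Z(x)|\ne0$. So Lemma \ref{l:cert}(3) covers $\mathcal F$. This finishes $F_4$.

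$\mathbf{E_6}$. The types $10$ and $24$ remain. We have $d(10)=12$ by \cite{CM}, and both neighbours of $24$ are excluded above $30$.

$\mathbf{E_7}$. The two types $512$ restrict to the Steinberg character of $Sp_6(2)$. Their sum is therefore supported on elements of odd order, which are $(-1)$-elliptic. Lemma \ref{l:cert}(3) with $f=(512_{11}+512_{12})\otimes\refl$ gives $d\le39$ for $280_8,405,420,210_{10},216,378,336$. The same bound holds for $70$ and $84$ by \cite{CM}, and for $189_{10}$ by Lemma \ref{l:cert}(2) with $\tau=35_{13}$. Both neighbours of $105_{12}$ are then excluded above $39$.

Only $189_7$, of index $60$, remains. The normalised trace of $\Omega_{\widetilde W}$ on $\sigma\otimes\mathcal S$ is
\[
\frac12\sum_{\alpha,\beta>0}\langle\alpha^\vee,\beta\rangle\frac{\sigma(s_\alpha s_\beta)}{\sigma(1)}=63+336\,\frac{\sigma(g)}{\sigma(1)}.
\]
For $189_7$ this is $79<84$ by \eqref{e:extra}. Hence $d(189_7)\le63$.

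$\mathbf{E_8}$. Let $\tau$ be $5670$ or $4536_{18}$; both are attached to $E_8(a_7)$. By \eqref{e:dist}, the $W$-representation $m=\widetilde\tau\otimes\mathcal S$ equals $\sum_\sigma Q_{\sigma\tau}(-1)\sigma$. It is stable under $\sgn$, so its constituents lie in $\mathcal F$. They do not include $70$ or $1680$, which are attached to $E_8(a_7)$. Nor do they include $448_{25}$, whose orbit has codimension $2$ and which is not a neighbour of $\tau$. No other member of $\mathcal F$ has a neighbour with $\iota>88$. Lemma \ref{l:cert}(3) with $f=m\otimes\refl$ now gives $d\le88$ for the neighbours of $\tau$. These include $4200_{15}$, $5600_{15}$, $2400$ and $2800$. All neighbours of $3200$, $2100_{20}$ and $700_{16}$ are then excluded above $88$.

Next take $\sigma=2100_{16}$ and $\tau=2240$, attached to $E_6(a_1)<E_8(b_6)$, of codimension $6$. The polynomial $Q_{\sigma\tau}$ is even, hence a multiple of $q^2$. The degree one part of $X_q(\tau)$ is $448_9+3240$, which contains no neighbour of $\sigma$. So \eqref{e:dist} and \eqref{e:extra} give $Q_{\sigma\tau}=q^2$. Thus $\langle\sigma\otimes\mathcal S,\widetilde\tau\rangle=1$, and $d(\sigma)\le88$.

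Lemma \ref{l:cert}(2), with $\tau=1575$ in codimension $4$, gives $d(1296)\le120$. Finally, both neighbours of $972$ are excluded above $120$, and those of $448_9$ and $525$ are excluded above $160$.
\end{proof}

\begin{proposition}\label{p:side}
Let $r$ be as above, with $(G,r)\ne(E_6,12),(E_8,40)$. Let $V$ be simple and unitary with $\iota(\nu)>r$. Then all $W$-types of $V$ have contents of the same nonzero sign, and $\iota(\nu)$ is at least the next Dynkin index after $r$.
\end{proposition}

\begin{proof}
For one-$W$-type modules this follows from \cite{CM}. Otherwise Proposition \ref{p:excl} shows that $V$ has no type of content zero. No crossing edge joins two of its types. In $E_6$ and $E_8$ this is because their endpoints are excluded. In $E_7$ it follows from \eqref{e:cox}, since $26>18$. In $F_4$, \eqref{e:cox} would force both endpoints to have degree $8$, but $-1$ acts on all such types by the same sign.

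The types of positive content therefore span a submodule, which proves the first claim. After applying $\IM$ we may assume that all contents are positive. Lemma \ref{l:low} gives a type $\sigma$ of $V$ with $\iota(\sigma)\le\iota(\nu)$, and $\iota(\sigma)>r$ by Proposition \ref{p:excl}.
\end{proof}

\subsection{}
The gaps $(12,20)$ in $E_6$ and $(40,56)$ in $E_8$ remain. All edges used below have multiplicity one.

Put $V_\sigma=\Hom_W(\sigma,V)$. For $\sigma\sim\tau$, the inclusion $\tau\subset\ft\otimes\sigma$ and the action of $\widetilde\ft$ give a map $[\sigma,\tau]\colon V_\sigma\to V_\tau$. We write $[\sigma,x,z]$, and so on, for composites along paths.

The paths $[\sigma,x,z]$ index an orthonormal basis of $\Hom_W(z,\ft\otimes\ft\otimes\sigma)$. Consider the subspace $R=\Hom_W(z,\bigwedge^2\ft\otimes\sigma)$. Since $[\widetilde\ft,\widetilde\ft]\subset\mathbb C[W]$, every $v\in R$ gives a relation
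\[
\sum_xv_x[\sigma,x,z]=0\qquad(z\ne\sigma).
\]
Let $\pi(\sigma,x,z)$ be the squared length of the projection to $R$ of the basis vector indexed by $x$. If it is positive, there is a relation with $v_x\ne0$.

\begin{lemma}\label{l:rel}
Put $\mu=\frac12(c(\sigma)+c(z))$. Every unit vector $v\in R$ satisfies $\sum_x|v_x|^2c(x)=\mu$. For every edge $\sigma\sim x$,
\begin{align}
\sum_z\pi(\sigma,x,z)\dim z&=\tfrac12(n-1)\dim x,\label{e:s0}\\
\sum_z\pi(\sigma,x,z)\,c(z)\dim z&=\tfrac12\big((n-2)c(x)-c(\sigma)\big)\dim x.\label{e:s1}
\end{align}
\end{lemma}

\begin{proof}
Let $E$ be the projection of $\ft\otimes\ft$ onto $\bigwedge^2\ft$, and let $s$ be a reflection. As $1-s$ has rank one, $(1-s)\otimes(1-s)$ kills $\bigwedge^2\ft$. Hence
\[
E(1\otimes s)E=\tfrac12(s\otimes1+1\otimes s)E=\tfrac12(1+s\otimes s)E.
\]
Tensor with $\sigma(s)$ and sum over $s$. This gives the first claim.

For $w\in W$, the partial trace of $E(w\otimes w)$ over the first factor is $\frac12(\operatorname{tr}(w)w-w^2)$. Use this to compute the trace of $E(w\otimes w)\otimes\sigma(w)$ composed with the projection onto $\ft\otimes x$. Taking $w=1$ gives \eqref{e:s0}, and summing over reflections gives \eqref{e:s1}.
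\end{proof}

Suppose that the projection of the basis vector indexed by $x$ involves only vertices of content at least $c_0$, where $c_0\le\mu\le c(x)$ and $c_0<c(x)$. The first claim of the lemma gives
\begin{equation}\label{e:bound}
\pi(\sigma,x,z)\le\frac{\mu-c_0}{c(x)-c_0}.
\end{equation}
For $c(z)>0$ we may take $c_0=0$, unless $z$ lies on a crossing edge. In that case we take the content of the other endpoint. Table \ref{tab:pi} lists the resulting bounds for all $z\sim x$ with $c(z)>0$. The \emph{excess} is the sum of the terms $(\text{bound})\cdot c(z)\dim z$ minus the right side of \eqref{e:s1}. The other $z$ contribute at most zero to \eqref{e:s1}. So $\pi(\sigma,x,z)>0$ whenever the term of $z$ is larger than the excess.

\begin{table}[ht]\small\centering
\renewcommand\arraystretch{1.3}
$\begin{array}{|l|l|r|}
\hline
\sigma,\ x&z:\text{bound}&\text{excess}\\ \hline
81^-,\ 81\quad(E_6)&30:1;\ \ 64:\frac58;\ \ 60_5:\frac14;\ \ 81:\frac12&162\\ \hline
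3200^-,\ 4200_{15}&2240:1;\ \ 4200_{12},700_{16}:\frac12;\ \ 2835:\frac16;\ \ 6075:\frac7{12}&13650\\
4200_{15}^-,\ 3200&4096_{11}:\frac34;\ \ 4536_{13}:\frac13;\ \ 5600_{15}:\frac47&13200\\
5600_{15}^-,\ 6075&3240:1;\ \ 4096_{11}:\frac9{16};\ \ 3360,2800:\frac38;\ \ 4536_{13}:\frac14;&\\
&5600_{15}:\frac12;\ \ 2400:\frac35;\ \ 4200_{15}:\frac37&17115\\
2400^-,\ 2100_{16}&1008:1;\ \ 1296:\frac7{12};\ \ 4096_{11}:\frac38;\ \ 5600_{15}:\frac25;\ \ 2400:\frac12&7140\\
2100_{16}^-,\ 2400&1575:1;\ \ 2100_{16}:\frac12;\ \ 6075:\frac13&9000\\ \hline
\end{array}$
\smallskip
\caption{Upper bounds for $\pi(\sigma,x,z)$}\label{tab:pi}
\end{table}

\subsection{}
The following lines are Brauer trees of blocks of defect one of the Iwahori--Hecke algebra of $W$ at a primitive $k$-th root of unity \cite[Appendix F]{GP}; see also \cite{No}.
\[
\begin{array}{c|c|c|c|l}
&k&M&r_M&\sigma_0,\dots,\sigma_j\\ \hline
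E_6&5&A_4&20&1,\ 24,\ 81^-,\ 64^-,\ 6^-\\
E_8&8&D_5&60&8,\ 2240,\ 4536_{13},\ 4200_{15}^-,\ 3240^-,\ 1344_8^-\\
E_8&7&A_6&56&50,\ 972,\ 3200,\ 6075^-,\ 4096_{11}^-,\ 300^-,\ 1^-\\
E_8&8&D_5&60&300,\ 2268,\ 2800,\ 2100_{16}^-,\ 1296^-,\ 28^-
\end{array}
\]
Here $M$ is a Levi type of rank $j$, and $r_M$ is the index of its principal orbit. Which character of degree $4096$ occurs depends on a choice of square root. In the resolution below it must be the neighbour of $6075^-$, because the corresponding differential has degree one.

\begin{proposition}\label{p:exact}
Let $V$ be a simple module with $\iota(\nu)<r_M$. There is an exact sequence
\[
0\to V_{\sigma_0^-}\to V_{\sigma_1^-}\to\dots\to V_{\sigma_j^-}\to0
\]
in which the map leaving $V_{\sigma_i^-}$ is a linear combination of paths of length at most $k_i=(c(\sigma_i)-c(\sigma_{i+1}))/k$.
\end{proposition}

\begin{proof}
Consider the rational Cherednik algebra with parameter $1/k$. It is generated by $W$, $\ft^\vee$ and the Dunkl operators
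\[
y_\omega=\partial_\omega-\frac1k\sum_{\alpha>0}\frac{\langle\omega,\alpha\rangle}{\alpha}(1-s_\alpha).
\]
We use the version of its highest weight category in which $\ft^\vee$ acts locally nilpotently. The standard modules are $\Delta(\sigma)=S(\ft)\otimes\sigma$, with simple heads $L(\sigma)$. By \cite[Theorem 5.15]{Ro}, $\Delta(\sigma_j)$ is simple, and for $i<j$ the composition factors of $\Delta(\sigma_i)$ are $L(\sigma_i)$ and $L(\sigma_{i+1})$. So $L=L(\sigma_0)$ has a resolution
\begin{equation}\label{e:bgg}
0\to\Delta(\sigma_j)\to\dots\to\Delta(\sigma_0)\to L\to0 .
\end{equation}
The Euler element shows that $\sigma_{i+1}$ maps into $S^{k_i}(\ft)\otimes\sigma_i$.

Let $\omega\in\ft\subset\bH$ act on these modules by
\[
k\,y_\omega+\langle\omega,\rho\rangle-\sum_{\alpha>0}\langle\omega,\alpha\rangle\Big(\frac1{1-e^{-\alpha}}-\frac1\alpha\Big)(1-s_\alpha).
\]
The bracket is a power series in $\alpha$, so this makes sense. These are Cherednik's trigonometric Dunkl operators, multiplied by $k$, and they satisfy the relations of $\bH$ \cite{Ch}; compare \cite{Su}. Only the term $k\,y_\omega$ raises degrees. Hence $\bH\otimes_W\sigma\to\Delta(\sigma)$ is a filtered isomorphism, and \eqref{e:bgg} is a projective resolution over $\bH$. Applying $\Hom_\bH(-,\IM(V))$ gives a complex of the stated form. It remains to prove that $\operatorname{Ext}^*_\bH(L,\IM(V))=0$.

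We claim that every $W$-type of $L$ has a $W_M$-fixed vector. The alternating sum of the $\dim\sigma_i$ is zero, so $L$ is a torsion $S(\ft)$-module. By \eqref{e:bgg}, its support has codimension at most $j$. Let $W'\ne1$ be the stabiliser of a generic point $b$ of the support. By \cite{BE}, the completion $\widehat L_b$ is the tensor product of a finite-dimensional module for the Cherednik algebra of $W'$ with the power series on the fixed space of $W'$. So $k$ divides a degree of each irreducible factor of $W'$. Since $W'$ has rank at most $j$, it is conjugate to $W_M$.

Now $k$ is the Coxeter number of $W_M$. At this parameter the only finite-dimensional simple module is the one-dimensional module $\triv$ \cite{BEG}. So $W'$ acts trivially on $\widehat L_b$. Being simple, $L$ embeds in its completion along $Wb$, which is $\Ind_{W'}^W\widehat L_b$. This proves the claim.

The representation $\Ind_{W_M}^W\triv$ is the total Springer module of the principal orbit of $M$. Thus all $W$-types of $L$ have $\iota\ge r_M$. By Lemma \ref{l:low}, the finitely generated $\bH$-module $L$ has no simple quotient with the central character of $\IM(V)$. By Nakayama's lemma, some central element kills $L$ and acts by $1$ on $\IM(V)$. The Ext groups therefore vanish.
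\end{proof}

\begin{proposition}\label{p:last}
There is no simple unitary module with $12<\iota(\nu)<20$ in $E_6$, or with $40<\iota(\nu)<56$ in $E_8$.
\end{proposition}

\begin{proof}
Let $V$ be such a module. By Theorem \ref{t:dirac}, $\widetilde\ft V\ne0$. By Proposition \ref{p:excl}, $V$ has no type of content zero, except possibly $2100_{20}$ in $E_8$. Paths through the absent types vanish, and we omit them. If a path vanishes on all such modules, then so does its twist by $\sgn$ (apply $\IM$), and so does its reverse (take adjoints).

By Lemma \ref{l:low}, $V$ has types of both positive and negative content. We shall show that every path from a type of negative content to a type of positive content vanishes. This contradicts simplicity.

\smallskip
$\mathbf{E_6}$. In the exact sequence $V_{24^-}\to V_{81}\to V_{64}$, the maps involve paths of length at most $2$ and $1$. The first map is zero, since the only such path passes through $80$. So $[81,64]$ is injective. Table \ref{tab:pi} gives $[81^-,81,64]=0$. Hence $[81^-,81]=0$, as required.

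\smallskip
$\mathbf{E_8}$. For each of the following paths, Table \ref{tab:pi} gives $\pi>0$, and all other common neighbours of the endpoints lie in $\mathcal F$. So these paths vanish:
\begin{equation}\label{e:zero}
\begin{gathered}
{}[3200^-,4200_{15},2240],\quad[3200^-,4200_{15},4200_{12}],\quad[4200_{15}^-,3200,4536_{13}],\\
[5600_{15}^-,6075,3240],\quad[5600_{15}^-,6075,4096_{11}],\quad[2400^-,2100_{16},1296].
\end{gathered}
\end{equation}
In the same way, there are scalars $a,b$ with
\begin{align}
[3200^-,4200_{15},6075]&=a\,[3200^-,5600_{15}^-,6075],\label{e:a}\\
[2100_{16}^-,2400,6075]&=b\,[2100_{16}^-,5600_{15}^-,6075].\label{e:b}
\end{align}
Here $a\ne0$. Otherwise \eqref{e:bound} would apply with $c_0=0$, replacing the bound $\frac7{12}$ by $\frac16$. That lowers the sum by $20250$, which is more than the excess $13650$.

\emph{Step 1: $[3200^-,4200_{15}]=0$.} In the exact sequence $V_{4536_{13}^-}\to V_{4200_{15}}\to V_{3240}$, both maps involve paths of length at most $2$. The first is a multiple of $[4536_{13}^-,3200^-,4200_{15}]$, which vanishes by \eqref{e:zero}. So the second is injective. It is a combination of the paths through $2240$, $4200_{12}$ and $6075$. By \eqref{e:zero} and \eqref{e:a}, each of these kills the image of $[3200^-,4200_{15}]$.

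\emph{Step 2: $[5600_{15}^-,6075]=0$.} In the exact sequence $V_{3200^-}\to V_{6075}\to V_{4096_{11}}$, the lengths are at most $2$ and $1$. The first map is a combination of the two paths in \eqref{e:a}. Both vanish by Step 1, since $a\ne0$. So $[6075,4096_{11}]$ is injective, and \eqref{e:zero} gives the claim.

\emph{Step 3: paths across $x=2100_{20}$ vanish.} The neighbours of $x$ are $2800^\pm$ and $5600_{15}^\pm$. Add six times \eqref{e:s0} to \eqref{e:s1}, drop the term of $2800^-$, which is at most zero, and divide by $16800$. This gives
\[
3\pi(\sigma,x,2800)+4\pi(\sigma,x,5600_{15})\ge
\begin{cases}27/8,&\sigma=2800^-,\\ 3,&\sigma=5600_{15}^-.\end{cases}
\]
For $\sigma=2800^-$, \eqref{e:bound} gives $\pi(\sigma,x,5600_{15})\le\frac58$, so both terms are positive. For $\sigma=5600_{15}^-$, we have $\pi(\sigma,x,2800)<1$ because $c(x)\ne\mu$, so the second term is positive. The other paths in these three relations vanish by Step 2. Hence
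\[
[2800^-,x,2800]=[2800^-,x,5600_{15}]=[5600_{15}^-,x,5600_{15}]=0.
\]
By symmetry, $[5600_{15}^-,x,2800]=0$ as well.

\emph{Step 4: $[2400^-,2100_{16}]=0$.} In the exact sequence $V_{2800^-}\to V_{2100_{16}}\to V_{1296}$, the lengths are at most $3$ and $1$. By Steps 1--3 and \eqref{e:cross}, the first map is a multiple of $[2800^-,6075^-,2400^-,2100_{16}]$. The last two edges of this path form the twisted reverse of the left side of \eqref{e:b}, which vanishes by Step 2. So $[2100_{16},1296]$ is injective, and \eqref{e:zero} gives the claim.

A path from negative to positive content that avoids $\mathcal F$ uses a crossing edge or passes across $2100_{20}$. So all such paths vanish.
\end{proof}

Propositions \ref{p:side} and \ref{p:last} show that $\Sigma(G)$ is contained in the set of Theorem \ref{t:main}(1).

\subsection{Proof of Theorem \ref{t:classical}(1)}
The index of a partition $\lambda$ is proportional to $\sum(\lambda_i^3-\lambda_i)$. So the hypothesis says that the interval is nonempty. Its endpoints lie in $\Sigma(G)$. Suppose that $V$ is simple and unitary with $\iota(\nu)$ in the interval.

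Put $m=\frac12,1,0$ for $\fg^\vee=\mathfrak{sp}(2n),\mathfrak{so}(2n+1),\mathfrak{so}(2n)$, and write $\ell=2p+2m-1$. The assumption on $\ell$ gives
\begin{equation}\label{e:p}
2p\ge n+2,\qquad 2p+2m\ge n+3 .
\end{equation}
Label the $W$-types by bipartitions $\alpha\times\beta$. By \cite{CM}, $(\alpha\times\beta)\otimes\mathcal S$ contains $(\lambda\times\emptyset)\otimes\mathcal S$ whenever the Littlewood--Richardson coefficient $c^\lambda_{\alpha,\beta^T}$ is nonzero. The orbit attached to $\lambda$ has $h/2=(m+b-a)_{(a,b)\in\lambda}$. In type $D$ we restrict from $W(B_n)$; the two halves of $\alpha\times\alpha$ have the same value of $d$.

Every orbit with all parts less than $\ell$ lies in the closure of $\OO_\ell^*$. So by Theorem \ref{t:dirac}, each $\lambda$ arising from a type $\alpha\times\beta$ of $V$ is \emph{long}, meaning that $\lambda_1\ge p$ or $\lambda^T_1\ge p+2m$. Apply this to $\lambda=\alpha+\beta^T$ and $\lambda=\alpha\cup\beta^T$. If neither $\alpha$ nor $\beta^T$ were long, we would get
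\[
2p+2m\le\alpha_1+\beta_1^T+\alpha_1^T+\beta_1\le n+2,
\]
contrary to \eqref{e:p}. Hence every type of $V$ lies in $H$ or $H\otimes\sgn$, where
\[
H=\{\alpha\times\beta\mid\alpha_1\ge p\ \text{ or }\ \beta_1\ge p+2m\}.
\]
A bipartition satisfying the conditions of both sets has at least $\min(2p,2p+2m-1)\ge n+2$ boxes. Two neighbours differ by moving one box, so their union has $n+1$ boxes. The two sets are therefore disjoint, and no edge joins them. After applying $\IM$, all types of $V$ lie in $H$.

If $\alpha_1\ge p$, then $\alpha\times\beta$ has a vector fixed by the Weyl group of the Levi subalgebra in which $\OO_\ell$ is principal. So $\iota(\alpha\times\beta)\ge\iota(\OO_\ell)$. Suppose instead that $\beta_1\ge p+2m$. In the description of Springer's correspondence by symbols \cite[\S13.3]{Ca}, the trivial local system on the same orbit has a symbol with the same entries, the largest one lying in the first row. Its bipartition has $\alpha_1\ge p$, so the same inequality holds. This contradicts Lemma \ref{l:low}.\qed

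\section{Unitarity results}

\subsection{}
The next statement holds in all types. Its proof is the usual deformation argument for generic modules, as in \cite{BC}.

\begin{proposition}\label{p:gen}
Let $\OO$ be a non-solvable orbit, and let $r$ be the least index of a solvable orbit with $r>\iota(\OO)$. Then $[\iota(\OO),r]\subset\Sigma(G)$.
\end{proposition}

\begin{proof}
The set of $\nu$ for which the generic subquotient (the one containing $\sgn$) is unitary is compact. Let $K$ be its connected component through $h_\OO/2$. It suffices to show that a point $\nu$ at which $\iota$ is maximal on $K$ has the form $h_{\OO'}/2$ with $\OO'$ solvable.

The generic subquotient at $\nu$ is a full standard module \cite{BM2}. Write $\nu=h_{\OO'}/2+\nu_z$ accordingly. If $\nu_z\ne0$, the standard modules with parameter $t\nu_z$ are hermitian, and they are simple for $t$ near $1$. They are then unitary, contradicting maximality. So $\nu_z=0$.

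Suppose that $\OO'$ is not solvable. Let $e\in\OO'$ be distinguished in a Levi subgroup $M$, and let $\delta$ be the corresponding generic discrete series. The reductive centraliser of $e$ has a root $\beta$ with respect to the centre of $M$. Let $M'\supset M$ be the Levi subgroup centralising the hyperplane $\ker\beta$. Modulo the centre, the reductive centraliser of $e$ in $M'$ has Lie algebra $\mathfrak{sl}(2)$. So the component group of $e$ in $M$ surjects onto that in $M'$, and $\Ind_M^{M'}\delta$ is simple.

For small real $t$, the module $\Ind_M^{M'}(\delta\otimes t\beta^\vee)$ is therefore simple. It is hermitian because of the reflection in $\beta$, hence unitary. Unitary induction to $G$ shows that $\nu+t\beta^\vee\in K$, which again contradicts maximality.
\end{proof}

In particular, there is never a gap below the smallest solvable orbit. Proposition \ref{p:gen} and the tempered modules give all of the set in Theorem \ref{t:main}(1), except for parts of $[21,24]$ in $E_7$, and of $[64,88]$ and $[112,120]$ in $E_8$.

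\subsection{}
Let $M$ be a maximal Levi subgroup, and $U$ a simple unitary module for its semisimple part. Assume that some element of $W$ preserves $M$ and $U$ and acts by $-1$ on the centre of $M$. This holds in all cases below. For real $t$, let $I_t=\Ind_M(U\otimes t)$, with central character $\nu_t$.

\begin{lemma}\label{l:cs}
Suppose that $\iota(\nu_0)<r$, and that $I_t$ is simple whenever $\iota(\nu_t)<r$. Then all subquotients of $I_t$ are unitary for $\iota(\nu_t)\le r$. The simplicity assumption holds if $I_0|_W$ has only one constituent with $\iota<r$, counted with multiplicity.
\end{lemma}

\begin{proof}
For $\iota(\nu_t)<r$, the modules carry a continuous family of nondegenerate invariant hermitian forms, definite at $t=0$. Subquotients at the end of a complementary series are unitary. For the last claim, Lemma \ref{l:low} forces each composition factor to contain the given constituent.
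\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:main}(1)]
The one-$W$-type modules used here are listed in \cite{CM}, and the induced characters in \cite{Al}.

$\mathbf{E_8}$. Take $M=E_7$ and the one-$W$-type module $U=15$, of index $63$. Then
\[
I_0|_W=700_{16}+1400_{11}+1050+400+50 .
\]
Only the first constituent has $\iota<84$, so $[63,84]\subset\Sigma(G)$.

For $M=A_7$ and $U=\triv$, we have $I_0|_W=X_1(1400_{11})$. Every orbit above $A_7$ has index at least $88$, so $[84,88]\subset\Sigma(G)$.

Finally take $M=E_7$, and let $U$ be the $\IM$-dual of the non-generic discrete series of $E_7(a_3)$. Then $I_0|_W=X_1(1296)$. The only larger orbit of index less than $120$ is $D_7(a_1)$, in codimension $2$. Its types $3240$ and $1050$ are not neighbours of $1296$, so they do not occur, by \eqref{e:lin}. Hence $[111,120]\subset\Sigma(G)$.

$\mathbf{E_7}$. Take $M=E_6$ and the one-$W$-type module $U=10$, whose central character has index $12$. Then
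\[
I_0|_W=70+210_{10}+210_{10}^-+70^-,\qquad\iota(70)=36,\quad\iota(210_{10})=24 .
\]
The types of a composition factor are connected under $\sim$, and the only neighbour of $70$ in this list is $210_{10}$. So if $I_t$ is reducible, it has a factor with $W$-structure $70$, $70+210_{10}$ or $70^-$. Lemma \ref{l:low} then gives $\iota(\nu_t)\ge24$. Hence $[12,24]\subset\Sigma(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(2)]
Let $r=30,63,160$ in the three types, and let $V$ be simple and unitary with $\iota(\nu)>r$. By Proposition \ref{p:side}, we may assume after applying $\IM$ that all types of $V$ have negative content. Then $V$ contains some $\sigma^-$, with $c(\sigma)>0$, such that $\OO_\sigma$ is the orbit of its Langlands parameter.

Suppose that $V$ is not tempered. Then $\iota(\sigma)<\iota(\nu)\le d(\sigma)$, so $\OO_\sigma$ is not solvable. If $\iota(\sigma)\le r$, Proposition \ref{p:excl} shows that $V$ is a one-$W$-type module, and the tables of \cite{CM} leave case (c). If $\iota(\sigma)>r$, then $\OO_\sigma$ is one of the six orbits in (b). The pairs at the start of the proof of Proposition \ref{p:excl} bound $d(\sigma)$ by the stated numbers.

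Conversely, the modules in (a) and (c) are unitary. In (b), each bound is the next Dynkin index after $\iota(\sigma)$. Let $U$ be the $\IM$-dual of the discrete series attached to $\OO_\sigma$ on its Bala--Carter Levi subgroup. Then $I_0|_W=X_1(\sigma)$, and Lemma \ref{l:cs} applies.
\end{proof}

\end{document}
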